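\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\spec}{\operatorname{spec}}

\begin{document}

\title{Coherent quantum ratchets at arbitrary interaction strength}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study $N$ bosons with contact repulsion on a ring, driven from their
ground state by a biharmonic flashing potential of small amplitude $K$.
In the ideal gas the resonant ratchet current vanishes linearly with $K$,
and interactions are known to suppress it by self-trapping. We prove
that, for $N=5,7$ or any $N\geq 9$, and for every interaction strength
outside a countable set, there are two driving frequencies at which the
current per atom instead tends to $+1$ and $-1$ as $K\to 0$. The whole gas
then performs Rabi oscillations between its ground state and one Galilean
boost of it, for times at least as long as $\exp(K^{-2})$. For weakly
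asymmetric driving we also find interaction strengths at which these
oscillations last forever. No mean-field or few-mode approximation is made.
\end{abstract}

\maketitle

\section{Introduction}

A periodic force with no bias can produce directed motion if it breaks the
relevant space and time symmetries \cite{reimann}. In a coherent quantum
system this ratchet effect is enhanced at resonances between Floquet states
\cite{denisov}, and it has been observed with a Bose condensate in a
flashing optical lattice \cite{salger}.

Following the numerical work of Ref.~\cite{prl}, Heimsoth, Creffield and
Sols \cite{hcs} explained the weak-driving resonances of the ideal gas with a
three-level model. For amplitude $K$ and asymmetry parameters
$\alpha,\beta$, the main resonance $\omega=1$ couples zero momentum to the
momenta $\pm2$. The couplings and the mean current per atom are
\begin{equation}
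\Gamma_\pm=\frac{K^2}{8}\pm\frac{\alpha\beta K}{4},\qquad
I=\frac{4K\alpha\beta}{K^2+4\alpha^2\beta^2}.
\label{ideal}
\end{equation}
For a fixed waveform this current vanishes with $K$.

Interactions were left open in that analysis. They were later included
through a three-mode Hamiltonian of first order in the interaction
\cite{oje}, which has been studied and tested numerically
\cite{oje,eff,valdez}. It shows Rabi oscillations, chaos and, once the
interaction exceeds a threshold of order $K$, self-trapping. It was noted in
Ref.~\cite{oje} that a detuning can offset a weak interaction, and that a
self-trapped state should mix with the moving ones after a very long time.
These studies give no error bounds at long times and do not reach strongly
correlated gases.

In this work we treat the full many-body Schr\"odinger equation, with the
interaction held fixed as $K\to0$. We first show that, at $\omega=1$, the
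Galilean boosts of the interacting ground state are separated by a gap from
all other Floquet states, for all but countably many interaction strengths.
Perturbation theory in $K$ then converges. The interference behind
Eq.~(\ref{ideal}) reappears as a splitting of order $K^3$ between the two
senses of rotation. This greatly exceeds the amplitude, of order $K^N$, for
setting the whole gas in motion, so one sense can be selected completely.
We go on to bound the current of the exact solution for exponentially long
times, Eq.~(\ref{main}), and at special couplings for all times,
Eq.~(\ref{forever}).

Several ingredients have precedents. The stability of a single smoothly
driven rotor at rational frequency goes back to Refs.~\cite{enss,wang}.
Collective $N$th-order tunneling was computed in Ref.~\cite{bes}, and
superpositions of flow states on rings have been proposed in
Refs.~\cite{hallwood,nunnenkamp,dengis}. Exponentially long lifetimes are
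known for rapidly driven lattice systems with bounded interactions
\cite{abanin}, a setting that does not include the present one.

\section{Asymmetric driving of an interacting gas}

We consider $N$ bosons on a ring of length $2\pi$, with $\hbar$ and the mass
equal to one. The Hamiltonian is
\begin{align}
H(t)&=H_g+Kf(t)\sum_jV(x_j),\\
H_g&=\frac12\sum_jp_j^2+gW,\quad
W=\sum_{i<j}\frac{\delta(x_i-x_j)}{N-1},
\end{align}
with $g>0$ and the driving of Ref.~\cite{hcs},
\begin{align}
V(x)&=\sin x+\alpha\sin2x,\nonumber\\
f(t)&=\sin\omega t+\beta\sin2\omega t .
\end{align}
Throughout we assume
\begin{equation}
\alpha\beta\neq0,\qquad N\in\{5,7\}\ \text{ or }\ N\geq9 .
\label{assume}
\end{equation}
The initial state $\psi(0)$ is the nondegenerate ground state $\Psi_0$ of
$H_g$. It has energy $E_0$ and zero total momentum $P=\sum_jp_j$. We are
interested in the time-averaged current per atom,
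\begin{equation}
\bar I(\tau)=\frac1{N\tau}\int_0^\tau\langle\psi(t)|P|\psi(t)\rangle\,dt .
\label{current}
\end{equation}

The boost $S=\exp(i\sum_jx_j)$ satisfies
$S^{-l}H_gS^l=H_g+lP+Nl^2/2$. Thus $\Psi_l=S^l\Psi_0$ is an eigenstate with
momentum $Nl$ and excitation energy
\begin{equation}
m_l=Nl^2/2 ,
\end{equation}
whatever the value of $g$.

We work in the extended space \cite{sambe} of square-summable sequences
$\Phi=(\Phi_m)_{m\in\mathbb Z}$ of $N$-body states. The photon number $M$
multiplies $\Phi_m$ by $m$. For $\omega=1+\delta$ the Floquet Hamiltonian is
\begin{align}
F&=F_0-\delta M+K\cV,\qquad F_0=H_g-E_0-M,\\
(\cV\Phi)_m&=\sum_{k,k'=\pm1,\pm2}\frac{\alpha_k\beta_{k'}}4
\sum_je^{ikx_j}\,\Phi_{m-k'},
\end{align}
where $\alpha_{\pm1}=\beta_{\pm1}=\pm1$, $\alpha_{\pm2}=\pm\alpha$ and
$\beta_{\pm2}=\pm\beta$. A solution of $i\partial_t\Phi=F\Phi$ with summable
components gives the physical solution
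\begin{equation}
\psi(t)=e^{-iE_0t}\sum_me^{-im\omega t}\Phi_m(t).
\label{project}
\end{equation}
We call a joint eigenspace of $P$ and $M$ a sector. The operator $F_0$
preserves sectors, and the bounded operator $\cV$ moves between them in steps
$(k,k')$. Whenever $m_l$ is an integer, we write $|l\rangle$ for $\Psi_l$
placed at photon number $m_l$. This allows all $l$ for even $N$, and even $l$
for odd $N$. These boosted states satisfy $F_0|l\rangle=0$, and $\Pi$ denotes
the projector onto their span.

In expansions in $K$, the positive constants $C,c$ and those implied by
$O(\cdot)$ may depend on $N,g,\alpha,\beta$, but not on $K$, $\omega$ or
time. In expansions in $g$ they depend only on $N$ and on an upper bound for
$|\alpha|,|\beta|$. Errors in vectors and operators are measured in norm.

\section{Floquet states: quasienergy gap}
\label{sec:gap}

Perturbation theory in $K$ requires that
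\begin{equation}
\ker F_0=\operatorname{ran}\Pi,\qquad
\spec F_0\cap(-\Delta,\Delta)=\{0\}
\label{gap}
\end{equation}
for some $0<\Delta\leq1$. In this section we prove (\ref{gap}) for all but
countably many $g$.

We first show that $\spec F_0$ is countable for every $g>0$. Put
$\lambda=g/(N-1)$. A complete set of eigenstates of $H_g$ is labeled by
integers $\ell_1\leq\dots\leq\ell_N$. The energies are $E=\frac12\sum q_j^2$,
where $q_1<\dots<q_N$ is the unique real solution of the Bethe equations
\cite{ll,yy,dorlas}
\begin{equation}
q_j+\frac1\pi\sum_i\arctan\frac{q_j-q_i}{\lambda}=\ell_j+j-\frac{N+1}2 .
\label{bethe}
\end{equation}
The displacements $\theta_j=q_j-\ell_j$ equal
$\pi^{-1}\sum_{i\neq j}\arctan[\lambda/(q_j-q_i)]$ and are bounded. It follows
that $E=\frac12\sum\ell_j^2+\mathcal E$, with
\begin{equation}
\mathcal E=\sum_{i<j}\frac{q_j-q_i}{\pi}\arctan\frac\lambda{q_j-q_i}
-\frac12\sum_j\theta_j^2 .
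\end{equation}
This quantity is bounded and depends only on the differences of the $\ell_j$.

Any sequence of eigenstates has a subsequence along which the $\theta_j$
converge and each $\ell_{j+1}-\ell_j$ is constant or diverges. The divergent
differences divide the atoms into clusters. In the limit, the $\theta_j$ of a
cluster solve (\ref{bethe}) for that cluster alone, with the same $\lambda$.
By uniqueness, $\mathcal E$ tends to the sum of the cluster values of
$\mathcal E$, plus $\lambda/\pi$ for each pair in different clusters. There
are only countably many such limits. The closure $\mathcal C$ of the set of
values of $\mathcal E$ is therefore compact and countable, and
$\spec F_0\subset\frac12\mathbb Z+\mathcal C-E_0$ is countable.

Next we prove (\ref{gap}) for small $g$. Let
$F_{\rm f}=\frac12\sum p_j^2-M$, whose spectrum lies in $\frac12\mathbb Z$,
and let $B=|F_{\rm f}-i\eta|^{1/2}$ with $\eta>0$. Then
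\begin{equation}
\|B^{-1}WB^{-1}\|\leq C\sum_{j\geq0}(j^4+\eta^2)^{-1/2},
\label{form}
\end{equation}
which tends to zero as $\eta\to\infty$. To see this, use plane waves and fix
$m$, $p_1+p_2$ and $p_3,\dots,p_N$. There $\delta(x_1-x_2)$ has rank one, with
all entries $1/2\pi$, while $F_{\rm f}=(p_1-p_2)^2/4+\text{const}$. Each value
of $F_{\rm f}$ occurs at most twice, and the $j$th distinct value on either
side of zero ($j=0,1,\dots$) has modulus at least $j^2$. Summing
$|F_{\rm f}-i\eta|^{-1}$ gives (\ref{form}).

On the circle $|z|=1/4$ the operator $B(F_{\rm f}-z)^{-1}B$ is uniformly
bounded. By (\ref{form}), the expansion of $(H_g-M-z)^{-1}$ in powers of $g$
converges there for small $g$. The projector $Q$ onto $\ker F_{\rm f}$ thus
continues to a spectral projector $Q'=Q+O(g)$. The two are related by Kato's
transformation \cite{kato},
\begin{equation}
T=[Q'Q+(1-Q')(1-Q)]\,[1-(Q'-Q)^2]^{-1/2},
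\label{kato}
\end{equation}
which is unitary, satisfies $TQ=Q'T$, and here preserves sectors.

In one dimension, a two-body collision that conserves momentum and kinetic
energy can only exchange momenta. Hence $QWQ$ is diagonal in the occupation
numbers, as in Ref.~\cite{oje}. Define
\begin{equation}
u=\frac g{2\pi},\qquad U=\frac u{N-1},
\end{equation}
and let $D$ count the pairs of atoms with different momenta. A pair
contributes $U$ to $gQWQ$ if its momenta are equal, and $2U$ otherwise. Since
$E_0=U\binom N2+O(g^2)$, on $\operatorname{ran}Q$ we have
\begin{equation}
T^\dagger F_0T=UD+O(g^2).
\label{UD}
\end{equation}
Now $D=0$ if all atoms have the same momentum, and $D\geq N-1$ otherwise. So
the spectrum of $F_0$ in $(-u/2,u/2)$ consists of one simple eigenvalue in
each sector $(Nl,m_l)$, and of nothing in other sectors. The eigenvector must
be $|l\rangle$, which proves (\ref{gap}) for small $g>0$.

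When (\ref{gap}) holds, let $G$ equal $-F_0^{-1}$ on
$\operatorname{ran}(1-\Pi)$ and zero on $\operatorname{ran}\Pi$. For small $g$
we split it into $G_{\rm r}=GQ'$ and $G_{\rm n}=G(1-Q')$. Then
\begin{align}
G_{\rm r}&=-U^{-1}D^{-1}Q+O(1),\nonumber\\
G_{\rm n}&=-F_{\rm f}^{-1}(1-Q)+O(g),
\label{Gsmall}
\end{align}
where $D^{-1}$ is set to zero on $\ker D$.

To reach large $g$ we continue through complex couplings. We use two known
theorems about an analytic family $A(g)$ of bounded operators on a connected
open set $\mathcal D\subset\mathbb C$.

(i) If $\spec A(g)$ is at most countable for $g$ in a set of positive
logarithmic capacity, such as an interval, then it is at most countable for
all $g\in\mathcal D$ \cite{aupetit,lrrs}.

(ii) In that case the set $Z=\{g:0\in\spec A(g)\}$ is either at most countable
or all of $\mathcal D$ \cite{aupetit,az}.

Fix $g_1>0$. The forms $H_g$ are an analytic family with a simple isolated
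ground state for $g\geq0$. Thus $E_0$ and the ground-state projector are
analytic in a bounded connected neighborhood $\mathcal D$ of $[0,g_1]$
\cite{kato}. Boosting gives analytic rank-one projectors $\Pi_l$. They have
equal norms and lie in different sectors, so $\Pi=\sum_l\Pi_l$ is bounded and
analytic. By (\ref{form}), so is $R=(H_g-M-i\eta)^{-1}$ for large $\eta$. We
take
\begin{equation}
A(g)=F_0R+\Pi=1+(i\eta-E_0)R+\Pi .
\end{equation}
This operator is invertible exactly when $F_0$ has a bounded inverse on
$\operatorname{ran}(1-\Pi)$. For real $g>0$ its spectrum is countable, because
that of $F_0$ is. For small $g>0$ it is invertible. By (i) and (ii), the
relatively closed set $Z$ is at most countable, and so $\mathcal D\setminus Z$
is open and connected. On this set
\begin{equation}
G=-RA^{-1}(1-\Pi)
\label{Ganalytic}
\end{equation}
is analytic, and (\ref{gap}) holds at its positive real points. Since $g_1$
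was arbitrary, the claim follows.

\section{Boosted states: effective matrix elements}
\label{sec:elements}

The dynamics will be governed by
\begin{align}
s_l&=\langle l|\cV G\cV|l\rangle,\qquad
\kappa_l=\langle l|\cV G\cV G\cV|l\rangle,\nonumber\\
w&=\big|\langle2|\cV(G\cV)^{N-1}|0\rangle\big| .
\label{coeff}
\end{align}
The reflection $x_j\to-x_j$ reverses $l$ and the sign of $\cV$. Hence
$s_{-l}=s_l$ and $\kappa_{-l}=-\kappa_l$, and $w$ is unchanged if $2$ is
replaced by $-2$. We also define
\begin{equation}
d=\frac{s_2-s_0}{2N},\qquad r_l=s_l-s_0-d\,m_l .
\end{equation}
We shall need
\begin{equation}
d\neq0,\quad \kappa_2\neq0,\quad w\neq0,\quad r_l\neq0\ \ (l\neq0,\pm2).
\label{generic}
\end{equation}

We first evaluate these quantities at small $g$, where $|l\rangle$ is within
$O(g)$ of an ideal condensate, uniformly in $l$. Put $\gamma=\alpha\beta/4$. A
step $(k,k')$ acting on an atom of momentum $l$ conserves $F_{\rm f}$ only if
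$kl+k^2/2=k'$. The only such transitions are $0\leftrightarrow2$, with
amplitude $\gamma$, and $0\leftrightarrow-2$, with amplitude $-\gamma$. Moving
one atom out of a condensate gives a factor $\sqrt N$ and a state with
$UD=u$. Equation~(\ref{Gsmall}) then yields, uniformly in $l$,
\begin{equation}
\frac{s_l}N=\sigma_l-n_l\frac{\gamma^2}u+O(\alpha^2+\beta^2+g),
\label{ssmall}
\end{equation}
where $n_0=2$, $n_{\pm2}=1$, and $n_l=0$ otherwise. The first term is the
Stark shift from the fundamental harmonics,
\begin{equation}
\sigma_l=\frac1{16}\sum_{k,k'=\pm1}\frac1{k'-kl-\frac12}
=\sum_\pm\frac{1/4}{4(l\pm1)^2-1}.
\label{sigma}
\end{equation}
In particular, for $l\neq0,\pm2$,
\begin{equation}
d=\frac{\gamma^2}{2u}+O(1),\quad
r_l=\frac{N\gamma^2}{4u}(8-l^2)+O(l^2).
\label{dsmall}
\end{equation}

Consider now $\kappa_2$. States in $\operatorname{ran}Q$ have
$\sum p_j^2=2m$, and hence even $P$. The same then holds in
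$\operatorname{ran}Q'$. The term of $\kappa_2$ with two factors $G_{\rm r}$
would need three steps with $k=\pm2$ adding up to zero, so it vanishes. The
term with two factors $G_{\rm n}$ is $O(1)$. In each of the two mixed terms,
the singular part passes through the state with one atom moved from momentum
$2$ to $0$. One leg is direct, with amplitude $\sqrt N\gamma$. The other
consists of two steps $(-1,-1)$ of the same atom, with amplitude
$\sqrt N\cdot\frac14\cdot2\cdot\frac14$. Therefore
\begin{equation}
\kappa_2=-\frac{N\gamma}{4u}+O(1).
\label{ksmall}
\end{equation}
The leading part of $\kappa_{\pm2}$ is the $K^3$ coefficient of
$-N\Gamma_\pm^2/u$. It expresses the interference of first- and second-order
processes found in Ref.~\cite{hcs}.

In $w$, all $N$ steps must equal $(2,2)$. The most singular term passes
through the states with $j$ atoms at momentum $2$ and $N-j$ at rest. These
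have $D=j(N-j)$, and successive ones are coupled by
$\gamma\sqrt{(j+1)(N-j)}$. As in Ref.~\cite{bes}, the product is
\begin{equation}
w=\frac{|\gamma|^N}{U^{N-1}}\left[\frac N{(N-1)!}+O(g)\right].
\label{wsmall}
\end{equation}

Finally, $s_l$, $\kappa_2$ and $w^2$ are traces of products of $\cV$, $G$ and
the rank-one projectors $\Pi_l$. By (\ref{Ganalytic}) they are analytic on the
connected set $\mathcal D\setminus Z$.
Equations~(\ref{dsmall})--(\ref{wsmall}) show that none of $d$, $\kappa_2$,
$w^2$ and $r_l$ ($l\neq0,\pm2$) vanishes identically, since $l^2\neq8$. Each
has at most countably many zeros. Thus \emph{both (\ref{gap}) and
(\ref{generic}) hold for all $g>0$ outside a countable set}. We fix such a $g$
in the next two sections.

\section{Two-level model: convergent expansion}
\label{sec:two}

We use the following standard construction twice \cite{kato,bdl}. Let $A$ be a
normal operator with no spectrum in $a<|z|<3a$, let $\Pi_A$ be its spectral
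projector for $|z|\leq a$, and let $\|X\|/a$ be small. Expand the resolvent of
$A+X$ on $|z|=2a$ to obtain the perturbed projector, and form $T$ as in
(\ref{kato}). Then
\begin{equation}
(A+X)T\Pi_A=Th,\quad h=\Pi_AT^{-1}(A+X)T\Pi_A .
\end{equation}
The $n$th-order terms of $T$ and of $h/a$ are superpositions of products
\begin{equation}
\varphi_0(A)X\varphi_1(A)\cdots X\varphi_n(A),
\label{chain}
\end{equation}
in which the total weight of $\prod_i\|\varphi_i(A)\|$ is at most $(C/a)^n$.
This follows from the geometric and binomial series. For self-adjoint $A$ and
$X$, $T$ is unitary and $h$ is the Schrieffer--Wolff Hamiltonian.

We consider detunings $\delta=dK^2+O(K^3)$, for the moment allowed to be
complex. Since $\delta M$ is unbounded, we first study the restriction $F_L$
of $F$ to
\begin{equation}
|m|\leq L=\left\lfloor\frac{\Delta}{8|d|K^2}\right\rfloor .
\end{equation}
The error this causes is bounded in the next section. For small $K$ we have
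$|\delta|L\leq\Delta/4$, so the construction applies with $A=F_0-\delta M$,
$X=K\cV$ and $a=\Delta/4$. It gives a transformation $T_1$ and a matrix $h$ on
the boosted states with $m_l\leq L$.

Each step changes $P$ and $M$ by at most $2$. For $l\neq l'$ this gives
$|h_{ll'}|\leq(CK)^{n(l,l')}$, where
\begin{equation}
n(l,l')=\left\lceil N\max\left(\frac{|l-l'|}2,
\frac{|l^2-l'^2|}4\right)\right\rceil .
\end{equation}
Since $n(l,l')\geq N(|l|+|l'|)/4$, these bounds can be summed:
\begin{equation}
\sum_{l\neq l'}(1+|l|)|h_{ll'}|=O(K^\nu),\quad
\sum_{l\neq2}|h_{2l}|=O(K^\mu).
\label{off}
\end{equation}
Here $\nu=\mu=N$ for odd $N$, while $\nu=N/2$ and $\mu=\lceil3N/4\rceil$ for
even $N$. Our assumption on $N$ was made so that
\begin{equation}
\nu\geq5,\qquad \mu+\nu-2\geq N+1 .
\label{exponents}
\end{equation}

We now identify the leading terms of $h$. The first-order term is
$K\Pi\cV\Pi=0$. At $\delta=0$, the coefficient of $K^n$ is
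$\Pi\cV(G\cV)^{n-1}\Pi$ plus products with an intermediate factor $\Pi$. For
$n\leq3$ these extra products contain $\Pi\cV\Pi$ and vanish. They also vanish
in $h_{20}$ at order $N$, because no boosted state lies in a sector $(2j,2j)$
with $0<j<N$. For fixed $n,l,l'$ only a fixed finite set of photon numbers
enters, so the detuning changes the coefficient by $O(\delta)$. Consequently,
for fixed $l$,
\begin{align}
h_{ll}&=-\delta m_l+K^2s_l+K^3\kappa_l+O(K^4),\label{diag}\\
|h_{20}|&=wK^N[1+O(K)].\label{h20}
\end{align}
Moreover $h_{ll}=-\delta m_l+O(K^2)$ uniformly in $l$.

We restrict $\delta$ to the disk
\begin{equation}
|\delta-\delta_*|\leq\frac{|\kappa_2|K^3}{8N},\qquad
\delta_*=dK^2+\frac{\kappa_2K^3}{2N}.
\end{equation}
On it, (\ref{generic}) and (\ref{diag}) give
\begin{align}
h_{22}-h_{00}&=-2N(\delta-\delta_*)+O(K^4),\nonumber\\
h_{-2,-2}-h_{22}&=-2\kappa_2K^3+O(K^4),\label{levels}\\
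|h_{ll}-h_{00}|&\geq cK^2\qquad(l\neq0,\pm2).\nonumber
\end{align}
In the last line, $\delta m_l$ dominates once $|l|$ exceeds a fixed number.
For the finitely many other $l$ the difference is $r_lK^2+O(K^3)$. Thus three
levels are degenerate at order $K^2$, and one of them splits off at order
$K^3$.

We apply the construction again, with $A$ the diagonal part of $h-h_{00}$, $X$
the off-diagonal part of $h$, and $a=|\kappa_2|K^3/2$. This is allowed because
$\|X\|/a=O(K^{\nu-3})$. After restoring the constant $h_{00}$, we obtain a
transformation $T_2$ and a $2\times2$ matrix $b$ on $|0\rangle,|2\rangle$ such
that, exactly,
\begin{equation}
F_LJ=Jb,\qquad J=T_1T_2 ,
\label{exact}
\end{equation}
on the span of these two states.

The diagonal elements obey $b_{ll}=h_{ll}+O(K^{2\nu-3})$. The second-order
contribution to $b_{20}$ is
\begin{equation}
\sum_{l\neq0,2}\frac{h_{2l}h_{l0}}2
\left(\frac1{h_{00}-h_{ll}}+\frac1{h_{22}-h_{ll}}\right).
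\end{equation}
The term $l=-2$ is $O(K^{3N-3})$, and the others add up to
$O(K^{\mu+\nu-2})$. By (\ref{chain}) and (\ref{off}), the contribution of
order $n\geq3$ is at most $C^nK^{\mu+\nu-3+(n-2)(\nu-3)}$. With
(\ref{exponents}), all these corrections together are $O(K^{N+1})$, and so
\begin{equation}
|b_{20}|=wK^N[1+O(K)].
\label{b20}
\end{equation}

The function $b_{22}-b_{00}+2N(\delta-\delta_*)$ is analytic and $O(K^4)$ on
the disk. By Cauchy's estimate, its derivative is $O(K)$ on the disk of half
the radius. From now on $\delta$ is real, so that $b$ is Hermitian. There is
then a zero $\delta_+=\delta_*+O(K^4)$ of $b_{22}-b_{00}$, and
\begin{equation}
b_{22}-b_{00}=-2N(\delta-\delta_+)[1+O(K)]
\label{bdiag}
\end{equation}
for $|\delta-\delta_+|\leq K^4$. The same argument with $2$ and $-2$ exchanged
gives $\delta_-$. The two resonant frequencies $\omega_\pm=1+\delta_\pm$ are
\begin{equation}
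\omega_\pm=1+dK^2\pm\frac{\kappa_2}{2N}K^3+O(K^4).
\label{omegapm}
\end{equation}

\section{Averages of the current}
\label{sec:avg}

We take $|\omega-\omega_+|\leq K^4$; the other resonance is treated
identically. Under $b$ the state $|0\rangle$ evolves into
$c_0(t)|0\rangle+c_2(t)|2\rangle$. By (\ref{b20}) and (\ref{bdiag}),
\begin{align}
|c_2(t)|^2&=\frac{\sin^2(\Omega t/2)}{1+y^2}+O(K),\quad
y=\frac{N(\omega-\omega_+)}{wK^N},\nonumber\\
\Omega&=2wK^N\sqrt{1+y^2}\,[1+O(K)],
\label{rabi}
\end{align}
where $\Omega$ is the exact level splitting of $b$. It remains to compare this
motion with the true one.

The tool is a barrier estimate of the Combes--Thomas type \cite{ct}. Suppose
that, for all $|m-m_*|\leq L/2$, the component $m$ of $(F-z)\xi$ vanishes and
\begin{equation}
\operatorname{dist}(\operatorname{Re}z+\delta m,\spec F_0)\geq\Delta/20 .
\label{barrier}
\end{equation}
Solving for $\xi_m$ gives $\|\xi_m\|\leq CK\max_{|m'-m|\leq2}\|\xi_{m'}\|$.
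We iterate this $\lfloor L/4\rfloor$ times and find, for $|m-m_*|\leq2$,
\begin{equation}
\|\xi_m\|\leq\zeta\|\xi\|,\qquad \zeta=\exp[-cK^{-2}\ln(1/K)].
\label{zeta}
\end{equation}
The same holds for $F_L$, with $\xi_m=0$ for $|m|>L$.

The two eigenvectors of $F_L$ supplied by (\ref{exact}) have eigenvalues
$O(K^2)$. Since $|\delta|L\to\Delta/8$, they satisfy (\ref{barrier}) with
$m_*=\pm L$, so their components at the cutoff are at most $\zeta$. Insert
$Je^{-ibt}|0\rangle$ in (\ref{project}) and call the result $\phi(t)$. It
solves the true Schr\"odinger equation up to a source of norm $O(\zeta)$.

To estimate $\phi$, use the norm $\sum(1+|P|)\|\Phi_{P,m}\|$, summed over
sectors. The $n$th-order term of $T_1$ shifts $P$ and $M$ by at most $2n$, so
in this norm it is bounded by $(4n+1)^3(CK)^n$. By (\ref{chain}) and
(\ref{off}), $T_2-1$ maps $|0\rangle$ and $|2\rangle$ to vectors of size
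$O(K^{\nu-3})$ in the same norm. Hence, for all $t$,
\begin{align}
&\|(1+|P|)[\phi(t)-\phi_{\rm R}(t)]\|=O(K),\label{dressed}\\
&\phi_{\rm R}(t)=e^{-iE_0t}
\left[c_0(t)\Psi_0+c_2(t)e^{-2iN\omega t}\Psi_2\right].\nonumber
\end{align}
Since $\phi_{\rm R}(0)=\psi(0)$, Duhamel's formula gives
\begin{equation}
\|\psi(t)-\phi_{\rm R}(t)\|\leq C(K+\zeta t).
\label{state}
\end{equation}
This is $O(K)$ for $0\leq t\leq\exp(K^{-2})$.

Let $P_\Lambda$ equal $P$ for $|P|\leq\Lambda$ and zero otherwise, with
$\Lambda\geq2N$. On the same time interval, (\ref{state}) gives
\begin{equation}
\langle\psi|P_\Lambda|\psi\rangle=2N|c_2|^2+O(K+\Lambda K^2).
\label{cut}
\end{equation}
The small remainder in (\ref{state}) could still carry a large current by
running away to high momentum. We now exclude this.

Let $\Phi(t)=e^{-iFt}|0\rangle$, with no cutoff. The commutators $[M,\cV]$ and
$[P,\sum_jV(x_j)]$ are bounded, so
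\begin{equation}
\|M\Phi(t)\|\leq CKt,\qquad\|P\psi(t)\|\leq CKt .
\label{apriori}
\end{equation}
Put $L'=3/|\delta|$, and let $\Theta$ project onto $|m|>L'$. For
$z=E+i/\tau$, with $E$ real and $\tau\geq1$, we have
\begin{equation}
(F-z)^{-1}|0\rangle=\frac{\xi-|0\rangle}z,\quad
\xi=(F-z)^{-1}K\cV|0\rangle .
\end{equation}
The spectrum of $F_0$ is invariant under integer shifts and avoids
$(0,\Delta)$. For every $E$ we can choose integers $m_\pm$, with
$1/|\delta|\leq\pm m_\pm\leq L'$, such that $E+\delta m_\pm$ lies within
$|\delta|$ of $\Delta/2+\mathbb Z$. The source $\cV|0\rangle$ is supported in
$|m|\leq2$, so (\ref{zeta}) applies to $\xi$ with $m_*=m_\pm$.

Let $\chi$ project onto the photon numbers outside $[m_-,m_+]$. Then
$(F-z)\chi\xi=K[\cV,\chi]\xi$, and the right side involves only the components
bounded in (\ref{zeta}). Using $\|(F-z)^{-1}\|\leq\tau$ twice, we get
$\|\Theta\xi\|\leq\|\chi\xi\|\leq C\zeta\tau^2$, uniformly in $E$.
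Plancherel's theorem now gives
\begin{equation}
\frac1\tau\int_0^\tau\|\Theta\Phi\|^2dt
\leq\frac{e^2}{2\pi\tau}\int\frac{\|\Theta\xi\|^2}{|z|^2}\,dE
\leq C\zeta^2\tau^4 .
\label{confine}
\end{equation}

We split the sum (\ref{project}) into the part $\psi_<$ with $|m|\leq L'$ and
the rest $\psi_>$. Then
\begin{equation}
|\langle\psi|(P-P_\Lambda)|\psi\rangle|\leq
\|(P-P_\Lambda)\psi_<\|+\|P\psi\|\,\|\psi_>\| .
\label{tail}
\end{equation}
Carlson's inequality,
$(\sum a_m)^4\leq\pi^2\sum a_m^2\sum m^2a_m^2$ for sums over $m\geq1$, gives
$\|\psi_>\|^2\leq C\|\Theta\Phi\|\,\|M\Phi\|$. By (\ref{apriori}) and
(\ref{confine}), the time average of the last term of (\ref{tail}) is at most
$C\tau^{5/2}\zeta^{1/2}$. This is $O(K)$ for $\tau\leq\exp(K^{-2})$.

For the other term we choose $\Lambda^2=4N(E_0+2L')$, so that $\Lambda$ is of
order $1/K$. Because $H_g\geq P^2/2N$, in the sectors with $|P|>\Lambda$ and
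$|m|\leq L'$ we have
\begin{equation}
H_g-E_0-\omega m\geq\Lambda|P|/4N .
\end{equation}
Also $\|(H_g-E_0-\omega M)\Phi(t)\|=O(K)$, since $\|F\Phi(t)\|$ is conserved
and $F|0\rangle=K\cV|0\rangle$. The Cauchy--Schwarz inequality in $m$ yields
\begin{equation}
\|(P-P_\Lambda)\psi_<\|\leq CK\sqrt{2L'+1}/\Lambda=O(K).
\end{equation}
With this $\Lambda$ the error in (\ref{cut}) is also $O(K)$. Averaging
(\ref{cut}) over time, we arrive at our main result.

\emph{Assume (\ref{assume}). For every $g>0$ outside a countable set and all
sufficiently small $K>0$, let $|\omega-\omega_\pm|\leq K^4$ and
$y=N(\omega-\omega_\pm)/(wK^N)$. Then the exact solution starting from the
ground state carries the current}
\begin{equation}
\bar I(\tau)=\pm\frac1{1+y^2}
\left(1-\frac{\sin\Omega\tau}{\Omega\tau}\right)+O(K),
\label{main}
\end{equation}
\emph{uniformly for $1\leq\tau\leq\exp(K^{-2})$, with $\Omega$ as in
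(\ref{rabi}).}

At the center of either line, $\bar I(\tau)=\pm1+O(K)$ for all
$K^{-N-1}\leq\tau\leq\exp(K^{-2})$. This exceeds the ideal-gas current
(\ref{ideal}) by a factor of order $1/K$. A frequency shift of order $K^3$
reverses the current without any change of waveform.

\section{Permanent currents}

The time limit in (\ref{state}) comes only from the unbounded term $\delta M$.
At $\omega=1$ no cutoff is needed. We can then reach the resonance by tuning
$g$, so that the interaction-induced shifts cancel the Stark shifts.

Let $\alpha,\beta$ be small and nonzero, and let $g$ range over the compact
interval
\begin{equation}
\left|\frac{\gamma^2}u-\frac8{105}\right|\leq10^{-3}.
\label{window}
\end{equation}
Here $g=O(\alpha^2\beta^2)$ is small. The gap (\ref{gap}) therefore holds
throughout the interval, and $\kappa_2$ and $w$ do not vanish on it, by
(\ref{ksmall}) and (\ref{wsmall}). Equation~(\ref{sigma}) gives
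\begin{equation}
\sigma_0=\tfrac16,\quad \sigma_1=-\tfrac7{30},\quad
\sigma_2=\tfrac{19}{210},\quad \sigma_3=\tfrac{13}{630},
\end{equation}
and $0<\sigma_l\leq\frac{67}{6930}$ for $|l|\geq4$. Since
$\sigma_0-\sigma_2=\frac8{105}$, Eq.~(\ref{ssmall}) shows that $s_2-s_0$ has
opposite signs at the two ends of (\ref{window}). In between,
\begin{equation}
\left|s_0/N-\tfrac1{70}\right|\leq0.002+O(\alpha^2+\beta^2).
\end{equation}
Every $\sigma_l$ with $l\neq0,\pm2$ differs from $\frac1{70}$ by more than
$0.004$. Hence $|s_l-s_0|\geq10^{-3}N$ for all these $l$.

We now fix $\alpha,\beta$ and repeat Sec.~\ref{sec:two} with $\delta=0$ and
$L=\infty$. Equations~(\ref{off}), (\ref{diag}) and (\ref{h20}) hold uniformly
in $g$ on (\ref{window}), and (\ref{diag}) is now also uniform in $l$. The last
two lines of (\ref{levels}) follow.

For small $K$, the continuous function $h_{22}-h_{00}$ of $g$ takes values of
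order $K^2$ and of both signs. It therefore passes between $-K^4$ and $K^4$ on
a subinterval where its modulus never exceeds $K^4$. On that subinterval the
second reduction applies, (\ref{b20}) holds, and
$b_{22}-b_{00}=h_{22}-h_{00}+O(K^7)$. Thus $b_{22}=b_{00}$ at some coupling
$g_+$. There $s_2-s_0=O(K)$, which locates $g_+$ through (\ref{ssmall}).
Exchanging $2$ and $-2$ gives $g_-$.

With no cutoff, $\phi(t)$ is an exact solution. Equation~(\ref{state}) holds
with $\zeta=0$, and (\ref{cut}) holds at all times. Let $\bar I_\Lambda$ be the
average (\ref{current}) with $P_\Lambda$ in place of $P$, as recorded by a
detector of finite momentum range. We have proved the following.

\emph{Assume (\ref{assume}), with $\omega=1$ and $|\alpha|,|\beta|$
sufficiently small. For all sufficiently small $K>0$ there are couplings}
\begin{equation}
g_\pm(K)=\frac{105\pi}{64}\,\alpha^2\beta^2\,[1+O(\alpha^2+\beta^2)]
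\label{gpm}
\end{equation}
\emph{at which the solution starting from the ground state stays forever
within $O(K)$ of a complete Rabi oscillation between $\Psi_0$ and
$\Psi_{\pm2}$, of frequency $\Omega=2wK^N[1+O(K)]$. For all $\tau>0$ and
$\Lambda\geq2N$,}
\begin{equation}
\bar I_\Lambda(\tau)=\pm\left(1-\frac{\sin\Omega\tau}{\Omega\tau}\right)
+O(K+\Lambda K^2).
\label{forever}
\end{equation}

The constant implied in (\ref{gpm}) depends only on $N$. The detector range can
be dropped if the gas starts in the normalized state $\phi(0)$, which is within
$O(K)$ of the ground state. This is a superposition of two exact Floquet
states, and by (\ref{dressed}) its full current satisfies
$\lim_{\tau\to\infty}\bar I(\tau)=\pm1+O(K)$.

\section{Conclusions}

We have extended the few-level theory of the coherent ratchet from the ideal
gas to repulsion of any strength, apart from a countable set of couplings, and
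have bounded its error. The levels become Galilean boosts of the correlated
ground state. Interactions block the transfer of single atoms, and the
collective transfer that remains is completely rectified. The current per atom
then tends to $\pm1$ as the driving vanishes.

The results hold at fixed $N$. The required smallness of $K$ depends on
$N,g,\alpha,\beta$, and we have not estimated it. The current takes a time of
order $K^{-N}$ to build up, and the resonance has a width of order $K^N$, so the
effect is relevant to rings holding few atoms. We have not treated the atom
numbers excluded by (\ref{assume}). For a sudden start from the ground state,
it remains open whether the full current $\bar I(\tau)$ stays near $\pm1$ for
infinite times.

\end{document}
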